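\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[The sharp decay threshold for multiple speeds]{The sharp decay threshold for nonlinear wave equations with multiple speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the small data problem in $\R_+\times\R^3$ for the systems
\begin{equation}\label{sys}
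\p_t^2u^I-c_I^2\Delta u^I=C^{IJK}_{abc}\p_cu^J\p_a\p_bu^K+B^{IJK}_{ab}\p_au^J\p_bu^K,\qquad I=1,\dots,D,
\end{equation}
where the speeds $c_I>0$ are arbitrary. Repeated indices on the right are summed, $\p=(\p_t,\nabla)$, and $r=|x|$. We abbreviate \eqref{sys} to $\Box u=C(\p u,\p^2u)+B(\p u,\p u)$.

For a single speed, the null condition yields global small solutions by the theorems of Christodoulou \cite{C} and Klainerman \cite{K}, and without it solutions may blow up \cite{J}. Multiple speeds were treated by Yokoyama \cite{Y}, Sideris and Tu \cite{ST} and Sogge \cite{S}. These three proofs commute the equation with many rotation and scaling fields, each of which costs a power of $|x|$ in the data. We shall determine how much decay is really needed.

We make the usual symmetry assumption
\begin{equation}\label{sym}
C^{IJK}_{abc}=C^{IJK}_{bac}=C^{KJI}_{abc},
\end{equation}
and we impose the null condition only on interactions in which all three speeds agree:
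\begin{equation}\label{null}
C^{IJK}_{abc}\xi_a\xi_b\xi_c=B^{IJK}_{ab}\xi_a\xi_b=0\quad\text{if }c_I=c_J=c_K,\ \ \xi_0^2=c_I^2(\xi_1^2+\xi_2^2+\xi_3^2).
\end{equation}
This is the form used in \cite{Y} and \cite{ST}. In \cite{S} it is required whenever $c_J=c_K$.

Our norm on the data measures a fraction of one vector field. Letting $g$ range over the matrices $sO$ with $\frac12\le s\le1$ and $O\in SO(3)$, we put
$$\|f\|_{N,\mu}=\|f\|_{H^N}+\sup_{g\ne1}|g-1|^{-\mu}\|f\circ g-f\|_{H^2}.$$
For $N\ge3$ and $0<\mu\le1$,
\begin{equation}\label{emb}
\|f\|_{N,\mu}\ls\|\jb x^\mu f\|_{H^N},\qquad \|f\|_{N,1}\ls\|f\|_{H^N}+\|\jb x\nabla f\|_{H^2}.
\end{equation}
The second bound follows by integrating along a path from $1$ to $g$. For the first, one does this where $|x|\le|g-1|^{-1}$ and uses the triangle inequality elsewhere.

\begin{theorem}\label{thm1}
Assume \eqref{sym} and \eqref{null}. Let $\frac12<\mu\le1$, and let $N>2+6\mu/(2\mu-1)$ be an integer. If
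$$\ve=\|\p u(0,\cdot)\|_{N,\mu}$$
is small enough, then \eqref{sys} has a unique global solution with $\p u\in C([0,\infty);H^N)$. For some $\gamma>0$ it satisfies
$$|\p u|+|\p^2u|\ls\ve\jb t^{-\gamma}\jb x^{-1/2},\qquad\|\nabla\p u(t,\cdot)\|_{H^{N-2}}\ls\ve.$$
In particular, it suffices that $\|\jb x^\mu\p u(0,\cdot)\|_{H^N}$ be small.
\end{theorem}

The range of $\mu$ cannot be enlarged, even to its endpoint.

\begin{theorem}\label{thm2}
There is a system \eqref{sys} with two speeds, satisfying \eqref{sym} and the null condition in the stronger form of \cite{S}, with the following property. For every $N$ and every $\ve>0$ there are $C_0^\infty$ data with
$$\|\jb x^{1/2}\p u(0,\cdot)\|_{H^N}<\ve$$
for which no global $C^2$ solution exists.
\end{theorem}

So smallness of $\jb x^\mu\p u(0,\cdot)$ in a high Sobolev norm forces global existence for all of these systems if and only if $\mu>\frac12$.

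Theorem 1.1 of \cite{S} assumes that $(\jb x\nabla)^\alpha\p u(0,\cdot)$ is small in $L^2$ for $|\alpha|\le9$. By \eqref{emb}, global existence for such data is contained in the case $\mu=1$, $N=9$ of Theorem \ref{thm1}. Weaker weights have been studied mostly for one speed. Pusateri and Shatah \cite{PS} use two powers of $|x|$, and Hidano and Yokoyama \cite{HY} use one scaling field and three rotations. Gao and Yin \cite{GY} recently reached every $\mu>1$ for the potential flow of a Chaplygin gas. For cubic nonlinearities with multiple speeds any $\mu>0$ suffices \cite{GLY}.

Closest to our method is the work of Zhang and Zhou \cite{ZZ}, which combines local energy estimates with bilinear $L^2$ estimates. They treat a scalar equation, using slightly more than two angular derivatives. They need no scaling regularity and fewer ordinary derivatives than we do, so neither result contains the other. Our $N$ tends to infinity as $\mu\downarrow\frac12$, and we do not claim that it is optimal. Nor do we decide whether the threshold is lower when there is only one speed.

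The exponent has a geometric meaning. Light rays project to great circles, and functions in $H^\mu(S^2)$ have traces on circles exactly when $\mu>\frac12$. For such $\mu$ we replace the $1/t$ decay of the vector field method by a bilinear estimate, which controls a wave of limited angular frequency against any function that spends little time in tubes. When $\mu=\frac12$, a slow wave with small data can have a large radiation field along the equator. It then traps a faster wave on a logarithmic spiral and amplifies it by an arbitrary power of $t$.

Section 2 introduces the norms and proves the bilinear estimate. In Section 3 we use the null condition to obtain tube estimates for perturbed wave equations. The two theorems are proved in Sections 4 and 5.

\section{Background: Tube norms and $L^2$ estimates}

Let $\mu$ and $N$ be as in Theorem \ref{thm1}, so that $N\ge9$. The hypothesis on $N$ provides $0<\sigma\le\frac14$ such that
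\begin{equation}\label{e}
e_{\la,R}:=\min\bigl(\jb\la^{-N},\jb\la^{-2}R^{-\mu}\bigr)\le\jb\la^{-5-3\sigma}R^{-1/2-3\sigma},\qquad\la>0,\ R\ge1.
\end{equation}
To see this, take a geometric mean with weight slightly above $1/(2\mu)$ on the second entry. Set $\gamma=\sigma/100$. Another exponent $0<\eta\le\gamma/10$, depending only on $N$ and $\mu$, will be fixed at the end of Section 4. Implicit constants may depend on $\eta$, but constants $C$ appearing in exponents do not.

Space-time norms are taken over $\cJ\times\R^3$, where $T\ge1$ and $\cJ\subset[T,2T]$ is an interval. A \emph{tube} of speed $c\ge0$, direction $\theta\in S^2$ and radius $m\ge1$ is a set
$$\cT=\{(t,x):t\in\cJ,\ |x-y-ct\theta|\le m\},\qquad y\in\R^3.$$
With $\omega(m)=\min(m^{1-\eta}T^\eta,T)$, we define
$$\|W\|_c^2=\sup_t\|W(t)\|_{L^2}^2+\sup_{\cT}\frac1{\omega(m)}\iint_\cT|W|^2,$$
the last supremum being over all tubes of speed $c$. Summing over dyadic radii gives
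\begin{equation}\label{kss}
\iint\jb{x-y-ct\theta}^{-1}|W|^2\ls T^\eta\|W\|_c^2.
\end{equation}
For $c=0$ this plays the role of the estimate of Keel, Smith and Sogge \cite{KSS}. We write $\|W\|_{(I)}$ for the sum of the $\|W\|_c$ over $c\in\{0,c_1,\dots,c_D\}$ with $c\ne c_I$.

Given $c>0$, let $\nu_\theta=(c,-\theta)$ and $\bar\p_\theta=c\nabla+\theta\p_t$, so that
\begin{equation}\label{frame}
c\,\p v=\nu_\theta\p_tv+(0,\bar\p_\theta v).
\end{equation}
When $\bar\p_\theta$ acts on $v^I$ we take $c=c_I$. If $V$ is a field of $j$-tensors and $\nu_\theta^j$ is the $j$-th tensor power, let
$$\|V\|_{c,j}^2=\|V\|_0^2+\sup_\cT\frac1{\omega(m)}\iint_\cT|V\cdot\nu_\theta^j|^2,$$
where $\cT$ has speed $c$ and $\theta$ is its direction. Our norms for solutions, sources and coefficients are
\begin{align*}
\|v\|_\cX&=\sum_I\|\p v^I\|_{(I)}+\sum_I\sup_{\cT\text{ of speed }c_I}\Bigl(\frac1{\omega(m)}\iint_\cT|\bar\p_\theta v^I|^2\Bigr)^{1/2},\\
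\|F\|_\cZ&=\|F\|_{L^2_{t,x}}+\sum_I\sup\Bigl\{\iint|F^I||W|:\|W\|_{(I)}\le1\Bigr\},\\
\|f\|_{\cY_j}&=\sup T^\gamma\jb x^{1/2}|\p^jf|+\sum_J\sup\Bigl\{\iint|V\cdot\p^jf^J||W|:\|V\|_{c_J,j},\|W\|_0\le1\Bigr\},
\end{align*}
and $\|f\|_\cY=\sum_{j=1}^4\|f\|_{\cY_j}$. Note that $\|\p^\beta f\|_{\cY_j}\ls\|f\|_{\cY_{j+|\beta|}}$. The norms $\cX$ and $\cZ$ are invariant under spatial translations. All three change by at most a bounded factor under rotations, bounded translations and dilations by $s\in[\frac12,1]$, provided that the time interval is moved accordingly.

\begin{lemma}\label{hardy}
If $v(t)\in\dot H^1(\R^3)$ and $y(t)$ is any curve, then $\|v/|x-y(t)|\|_c\ls\|\nabla v\|_c$.
\end{lemma}

\begin{proof}
The first part of the norm is handled by Hardy's inequality. Let $B_m$ denote concentric balls of radius $m$. The mean of $v$ over $B_m$ tends to zero as $m\to\infty$, so the inequalities of Hardy and Poincar\'e give, uniformly in $y$,
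$$\|v/|x-y|\|_{L^2(B_m)}\ls\sum_{j\ge0}2^{-j/2}\|\nabla v\|_{L^2(B_{2^jm})}.$$
Apply this to the sections of a tube and use $\omega(2^jm)\le2^{j(1-\eta)}\omega(m)$.
\end{proof}

For $R\ge1$, let $A_Rf$ be the average of $f(Ox)$ against a smooth, conjugation invariant probability density on $SO(3)$. We take the density to be supported in the rotations by angles at most $1/R$, with size $O(R^3)$ and gradient $O(R^4)$. The $A_R$ are self-adjoint, and they commute with each other, with $\Box$ and with radial multipliers. Schwarz's inequality on the sphere and the trace inequality give
\begin{equation}\label{sob}
A_R|F|(x)\ls\min\bigl(\|F\|_{L^\infty},\ Rr^{-1}\|F\|_{L^2}^{1/2}\|\nabla F\|_{L^2}^{1/2}\bigr).
\end{equation}

The next estimate is the place where half an angular derivative appears. We write $\hat D$ for the Fourier multiplier $\xi/|\xi|$.

\begin{proposition}\label{bil}
Let $c>0$ and $1\le j\le4$. Suppose that $\hat f$ is supported where $|\xi|\sim\la$, and let $\Phi=\nu_{\hat D}^je^{-ict|D|}A_Rf$. Then for $\rho_0\ge0$
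$$\iint_{r\ge\rho_0}|V\cdot\Phi||W|\ls\la^{1/2}(\jb\la R)^{1/2+\eta}\bigl(1+T/\jb{\rho_0}\bigr)^\eta\|f\|_{L^2}\|V\|_{c,j}\|W\|_0.$$
\end{proposition}

\begin{proof}
Normalize $\|V\|_{c,j}=1$. For dyadic $\rho\ge2$ let $\mathcal A_\rho=\cJ\times\{\rho/2<r\le\rho\}$, and let $\mathcal A_1=\cJ\times\{r\le1\}$. Put $\ell=\rho/R$. Since $\|W\|_{L^2(\mathcal A_\rho)}\le\omega(\rho)^{1/2}\|W\|_0$, summation in $\rho$ reduces matters to
\begin{equation}\label{bil2}
\|V\cdot\Phi\|_{L^2(\mathcal A_\rho)}^2\ls\la\jb\la^{1+\eta}\ell^{-1}(1+T/\ell)^\eta\|f\|_{L^2}^2.
\end{equation}

We use $TT^*$. Write $X=(t,x)$, $Y=(t',y)$ and $\tau=t-t'$. The kernel is the average, over $O$ with the density belonging to $A_R^2$, of a constant times
$$K_O=\int e^{i(z\cdot\xi-c\tau|\xi|)}\beta(|\xi|/\la)\,p(\xi/|\xi|)\,d\xi,\qquad z=x-Oy.$$
Here $\beta\in C_0^\infty(0,\infty)$ and $p(\theta)=(V(X)\cdot\nu_\theta^j)\overline{(V(Y)\cdot\nu^j_{O^{-1}\theta})}$. Let $\hat z=z/|z|$. As $p$ is a polynomial, integration by parts gives
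$$\int_{S^2}e^{is\hat z\cdot\theta}p\,d\theta=\sum_\pm e^{\pm is}\bigl(\mp2\pi i\,p(\pm\hat z)s^{-1}+\cdots\bigr),$$
where the dots stand for finitely many higher powers of $1/s$ with coefficients $O(|V(X)||V(Y)|)$. Integrating next in $|\xi|$, we get $|K_O|\ls\sum_\pm k_\pm a_\pm(X)a_\pm(Y)$, where
\begin{gather*}
k_\pm=\la^3\jb{\la z}^{-1}\jb{\la(\pm|z|-c\tau)}^{-10},\\
a_\pm(Y)=|V(Y)\cdot\nu^j_{\pm O^{-1}\hat z}|+\jb{\la z}^{-1/2}|V(Y)|,
\end{gather*}
and $a_\pm(X)$ is defined in the same way without $O^{-1}$. By Schwarz's inequality and symmetry in $X$ and $Y$, the squared operator norm is at most a constant times the supremum over $t\in\R$, $x$ in the annulus, and the sign, of
$$\Sigma=\iint_{\mathcal A_\rho}\operatorname{avg}_O\,k_\pm a_\pm(Y)^2\,dY.$$
The factor $\jb{\la(\pm|z|-c\tau)}^{-10}$ is dominated by a summable combination of $t$-translates of the indicator function of $\{|\pm|z|-c\tau|\le1/\la\}$. We may therefore replace it by this indicator. Then $\jb{\la z}\sim\jb{\la\tau}$ on the support of $k_\pm$.

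If $\ell\le\max(1,1/\la)$, we use only $k_\pm\ls\la^3\jb{\la\tau}^{-1}$. This gives $\Sigma\ls\la^2\log(2+\la T)$, which implies \eqref{bil2} because $\la\le\jb\la/\ell$.

Now let $\ell>\max(1,1/\la)$. The point $x'=O^{-1}x$ is distributed with density $O(\ell^{-2})$ on a cap of radius $O(\ell)$ about $x$ in the sphere $|x'|=|x|$, and $O^{-1}z=x'-y$. Parametrize this sphere by $L=|x'-y|$ and the azimuth $\varphi$ about the axis $\R y$. Its area element is $(|x|/|y|)L\,dL\,d\varphi$. On the cap, $\varphi$ ranges over a set of length $O(\ell/(\ell+d))$, where $d=\operatorname{dist}(y,\R x)\sim\operatorname{dist}(x,\R y)$. Hence
\begin{equation}\label{avg}
\operatorname{avg}_Ok_\pm\ls\frac{\la}{\ell(\ell+d)},
\end{equation}
and the left side vanishes unless $|x-y|=c|\tau|+O(\ell)$.

It follows that the part of the support where $\ell+d\sim m$ lies in two tubes
$$y=x-c\tau\theta_0+O(m),\qquad\theta_0=\pm x/|x|.$$
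On the one with direction $\theta_0$, the unit vector $\pm O^{-1}\hat z$ occurring in $a_\pm(Y)$ equals $\theta_0+O(m/(m+|\tau|))$. Also
$$\iint_\cT\Bigl(|V\cdot\nu_{\theta_0}^j|^2+\frac{m^2}{(m+|\tau|)^2}|V|^2\Bigr)dY\ls\omega(m)+\min(m,T)\ls\omega(m).$$
So the first term of $a_\pm(Y)$ contributes to $\Sigma$ at most a constant times
$$\frac\la\ell\sum_{m\gtrsim\ell\text{ dyadic}}\frac{\omega(m)}m\ls\frac\la\ell(1+T/\ell)^\eta.$$
For the second term, take the geometric mean of the bounds $\la\ell^{-2}$ and $\la^3\jb{\la\tau}^{-1}$ for the average of $k_\pm$. Its contribution is $\ls\int\la^2\ell^{-1}\jb{\la\tau}^{-3/2}d\tau\ls\la/\ell$.
\end{proof}

\section{Null form bounds and auxiliary estimates}

Let $\cB(\p^jf,\p^iv)^I=\sum_{J,K}\cB^{IJK}(\p^jf^J,\p^iv^K)$ be a bilinear expression with constant coefficients. We call it \emph{admissible} if $\cB^{IJK}(\nu_\theta^j,\nu_\theta^i)=0$ for all $\theta$ whenever $c_I=c_J=c_K=c$. This notion is symmetric in the two arguments. It holds for $B$ and $C$, and it persists if an argument is differentiated.

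\begin{lemma}\label{tri}
If $\cB$ is admissible and $i,j\in\{1,2\}$, then
\begin{equation}\label{tri1}
\|\cB(\p^jf,\p^iv)\|_\cZ\ls\|f\|_{\cY_j}\|\p^{i-1}v\|_\cX.
\end{equation}
Moreover, for each $I,J,K$,
\begin{equation}\label{tri2}
\iint|C^{IJK}_{abd}\p_df^J\p_av^I\p_bv^K|\ls\|f\|_{\cY_1}\|v\|_\cX^2.
\end{equation}
\end{lemma}

\begin{proof}
The $L^2_{t,x}$ part of \eqref{tri1} follows from the pointwise part of $\cY_j$ and \eqref{kss}. For the rest, pair one term with $W$, where $\|W\|_{(I)}\le1$, and use the definition of $\cY_j$.

If $c_K\ne c_J$, take $V=\cB^{IJK}(\cdot,\p^iv^K)$. If $c_K=c_J\ne c_I$, let $V$ be $W$ times a constant tensor, and put $\p^iv^K$ in the norm $\|\cdot\|_0$. If all three speeds agree, take $V$ as in the first case. By \eqref{frame}, $\p^iv^K$ is a multiple of $\nu_\theta^i$ up to an error $O(|\bar\p_\theta\p^{i-1}v^K|)$. Hence $|V\cdot\nu^j_\theta|\ls|\bar\p_\theta\p^{i-1}v^K|$, as required.

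The same cases give \eqref{tri2}. When the speeds agree we take $W=|\p v^I|+|\p v^K|$ and $V_d=W^{-1}C^{IJK}_{abd}\p_av^I\p_bv^K$, for which $|V\cdot\nu_\theta|\ls|\bar\p_\theta v^I|+|\bar\p_\theta v^K|$.
\end{proof}

Next let $h^{IK}_{ab}=C^{IJK}_{abd}\p_du^J$, where $\|u\|_\cY\le\delta$ and $\delta$ is small. Write
$$\Box_hv=\Box v-C(\p u,\p^2v)=G_{ab}\p_a\p_bv.$$
By \eqref{sym}, the $G_{ab}=G_{ba}$ are symmetric matrices. The energy
$$E(v,t)=\frac12\int\bigl(G_{00}\p_tv\cdot\p_tv-G_{jk}\p_jv\cdot\p_kv\bigr)dx\qquad(1\le j,k\le3)$$
is comparable to $\|\p v(t)\|_{L^2}^2$.

\begin{lemma}\label{lin}
Let $v$ be smooth, with $v$, $\p v$ continuous in $t$ with values in $\dot H^1$, $H^1$ respectively. Put $Q=(\|\Box_hv\|_\cZ+\delta\|v\|_\cX)\|v\|_\cX$. Then
\begin{equation}\label{lin1}
|E(v,t_2)-E(v,t_1)|\ls Q,\qquad t_1,t_2\in\cJ.
\end{equation}
If $v=(v',v'')$, where $v'$ consists of the components with a given speed $c$, then
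\begin{equation}\label{lin2}
\|v'\|_\cX^2\ls\sup_t\|\p v\|_{L^2}^2+\|\p v''\|_{L^2_{t,x}}^2+Q.
\end{equation}
\end{lemma}

\begin{proof}
Let $M=M^d\p_d$ be a vector field with $|M|+|\p M|\ls1$, and write $G[v]=G_{ab}\p_av\cdot\p_bv$. Then
\begin{align*}
\Box_hv\cdot Mv={}&\p_a\bigl(G_{ab}\p_bv\cdot Mv-\tfrac12M^aG[v]\bigr)+\bigl(\tfrac12(MG)[v]-(\p_aG_{ab})\p_bv\cdot Mv\bigr)\\
&+\bigl(\tfrac12(\p_dM^d)G[v]-(\p_aM^d)G_{ab}\p_bv\cdot\p_dv\bigr).
\end{align*}
By Lemma \ref{tri}, the left side and the second group on the right have integrals $O(Q)$. Taking $M=\p_t$ proves \eqref{lin1}.

In the last group, the terms that involve $v''$ are $O(|\p v''|^2+|h|^2|\p v|^2)$. By \eqref{kss} their integral is bounded by the right side of \eqref{lin2}. It remains to choose $M$, for a given tube of speed $c'$ and radius $m\le T$, so that the terms in $v'$ have a sign. Tubes with $m>T$ are controlled by the energy.

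Suppose first that $c'\ge c$. In the manner of Alinhac \cite{A}, take $M=\psi(c't-\theta\cdot(x-y))\p_t$, where $\psi$ is bounded, $0\le\psi'\le1/m$, and $\psi'=1/m$ on $[-m,m]$. When $h=0$ the terms in $v'$ add up to
$$-\tfrac12\psi'\bigl[(c'-c)(|\p_tv'|^2+c^2|\nabla v'|^2)+c|\bar\p_\theta v'|^2\bigr].$$
If $c'>c$, this absorbs the remaining terms, which are $O(\delta\psi'|\p v'|^2)$. If $c'=c$, then \eqref{frame} shows that the remaining terms equal
$$\tfrac c2\psi'h_{ab}\p_av'\cdot\p_bv'+O(\psi'|h||\p v'||\bar\p_\theta v'|).$$
The first is covered by \eqref{tri2}. The second is absorbed, up to $O(|h|^2|\p v'|^2)$.

Suppose now that $c'<c$, and normalize $c=1$. Choose Lorentz coordinates $(\tilde t,\tilde x)$ in which the axis of the tube is $\tilde x=0$, so that $\tilde r=|\tilde x|\sim|x-y-c't\theta|$. We use the Morawetz multiplier of \cite{St} and \cite{MS}. Let $\psi=(m+\tilde r)^{-1}$ and $M=\tilde r\psi\,\p_{\tilde r}$, and add the identity obtained by multiplying the equations for $v'$ by $\psi v'$. When $h=0$, the terms in $v'$ that are not divergences add up to
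$$\tfrac12m\psi^2\bigl(|\p_{\tilde t}v'|^2+|\p_{\tilde r}v'|^2\bigr)+\bigl(\psi-\tfrac12m\psi^2\bigr)|\nabla_{\rm ang}v'|^2+m\tilde r^{-1}\psi^3|v'|^2\gtrsim m\psi^2|\p v'|^2.$$
The boundary terms are bounded by the energy, thanks to Hardy's inequality. By Lemma \ref{hardy}, $\|\psi v^I\|_{(I)}\ls\|v\|_\cX$. So the new terms $(\Box_hv)'\cdot\psi v'$ and $((\p_ah_{ab})\p_bv)'\cdot\psi v'$ have integrals $O(Q)$, by \eqref{tri1}. All other terms are
$$O\bigl(|h|(\psi|\p v'|+|\p v''|)(|\p v'|+|\psi v'|)\bigr).$$
These are acceptable by \eqref{kss}, since $|h|\ls\delta T^{-\gamma}\jb x^{-1/2}$ and $\gamma\ge\eta$.
\end{proof}

Taking $h=0$, we see that a free wave $\phi$ satisfies
\begin{equation}\label{free}
\|\phi\|_\cX\ls\|\p\phi(0)\|_{L^2}.
\end{equation}

To avoid a loss of derivatives we had to use the same $M$ for all components, and the price is the term $\p v''$ in \eqref{lin2}. We shall remove it by a space-time frequency decomposition whose kernels see only the past, as in Rychkov \cite{Ry}.

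A \emph{kernel} is a function $k\in C_0^\infty((0,2)\times\R^3)$, and $k_\la=\la^4k(\la\,\cdot)$. Let $\varphi=\varphi^0(t)\varphi^1(x)$, with $\varphi^0\in C_0^\infty(0,1)$ and $\varphi^1\in C_0^\infty(\R^3)$ radial. Each factor is to have integral one and vanishing moments of orders $1,\dots,2L$, where $L=N+D+2$. Then
\begin{equation}\label{k0}
k^0:=\varphi-\varphi_{1/2}=\p_t^{2L}k^1+\Delta^Lk^2
\end{equation}
for some kernels $k^1,k^2$. For dyadic $\la\ge2$ let $\Delta_\la$ and $\tilde\Delta_\la$ be convolution with $\varphi_\la-\varphi_{\la/2}$ and $\varphi_\la+\varphi_{\la/2}$. Let $\Delta_1=\tilde\Delta_1=\varphi*$. The series $\sum\tilde\Delta_\la\Delta_\la$ telescopes to the identity.

For functions on $[0,T_*]\times\R^3$, take $\cJ=\cJ_T=[T,2T]\cap[0,T_*]$ and set
$$\|v\|_{\cX^n}=\sup_{\la,T\ge1}\la^nT^{-\eta}\|\Delta_\la v\|_\cX,\qquad\|f\|_{\cY^*}=\sup_{T\ge1}\|f\|_\cY.$$

\begin{lemma}\label{prod}
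Let $T\ge20$, $\la\ge1$ and $n\in\{2,N\}$. Let $k$ be a kernel whose moments of order at most $N$ vanish, or any kernel if $\la=1$. Then
\begin{equation}\label{prod1}
\|k_\la*v\|_\cX\ls T^\eta\la^{-n}\|v\|_{\cX^n}.
\end{equation}
Let $\cB$ be admissible, $i,j\in\{1,2\}$ and $0\le s\le1$. If $n=N$, assume also that $f=v$ and $j\le i$. Then
\begin{equation}\label{prod2}
\Bigl\|\int k_\la(Y)\,\cB\bigl(\p^jf(\cdot-sY),\p^iv(\cdot-Y)\bigr)dY\Bigr\|_\cZ\ls T^\eta\la^{i-1-n}\|f\|_{\cY^*}\|v\|_{\cX^n}.
\end{equation}
\end{lemma}

\begin{proof}
Normalize the norms on the right to be one, and write $v_\la=\tilde\Delta_\la\Delta_\la v$. Placing derivatives on the kernels and using \eqref{k0}, we have
$$\|\p^\beta v_\la\|_\cX\ls T^\eta\la^{|\beta|-n},\qquad\|\p^\beta f_\la\|_{\cY_j}\ls\la^{|\beta|+j-4}.$$
Taylor's formula in $Y$ gives $\|k_\la*v_{\la_2}\|_\cX\ls T^\eta\min(1,\la_2/\la)^{N+1}\la_2^{-n}$, and \eqref{prod1} follows.

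In the same way, by \eqref{tri1}, the pair $(f_{\la_1},v_{\la_2})$ contributes
$$O\bigl(T^\eta\min(1,(\la_1+\la_2)/\la)^{N+1}\la_1^{-2}\la_2^{i-1-n}\bigr)$$
to \eqref{prod2}. For $n=2$ we can sum directly. For $n=N$ we use this bound when $\la_1\le\la_2$, and otherwise exchange the roles of the two factors.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We may assume $u(0,\cdot)\in\dot H^1$, after subtracting a constant. For $g=sO$ put $u_g(t,x)=s^{-1}u(st,gx)$. This solves \eqref{sys} with coefficients $C_g,B_g$ that satisfy \eqref{sym} and \eqref{null} and differ from $C,B$ by $O(|g-1|)$. Therefore $z=u_g-u$ satisfies
\begin{equation}\label{z}
\begin{aligned}
\Box_hz={}&C(\p z,\p^2u_g)+B(\p z,\p u_g)+B(\p u,\p z)\\
&+(C_g-C)(\p u_g,\p^2u_g)+(B_g-B)(\p u_g,\p u_g).
\end{aligned}
\end{equation}

We use the standard local theory, which rests on the energy inequality; see \cite[Section 6.4]{H} and \cite[Theorem 4.1]{S}. It gives a unique solution with $\p u\in C([0,T_*];H^N)$, which continues as long as $\p u$ stays small and $\p^2u$ stays bounded. The energy inequality applied to $u$ and to \eqref{z} shows that, for small $\ve$, we may take $T_*\ge40$ and
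\begin{equation}\label{loc}
\sum_{|\beta|\le N}\|\p^\beta\p u\|_{L^2}+|g-1|^{-\mu}\sum_{|\beta|\le2}\|\p^\beta\p z\|_{L^2}\ls\ve,\qquad t\le40.
\end{equation}
On every compact interval of existence the left side is bounded, uniformly in $g$. The argument for \eqref{pt1} below then shows that $\jb x^{1/2+\sigma}\p^ju$ is bounded there for $1\le j\le4$. Consequently $\|u\|_{\cY^*}$ is finite, is continuous in $T_*$, and is $O(\ve)$ for $T_*=40$.

Assume that $\|u\|_{\cY^*}\le\delta$, where $\delta$ is a small constant. We shall show, with constants independent of $T_*$, that

\smallskip
{\bf i)} for $(v,n,a_0)=(u,N,\ve)$ and for $(v,n,a_0)=(z,2,\ve|g-1|^\mu)$,
\begin{equation}\label{i}
\|\Delta_\la v\|_\cX+\la^{-1}\|\Delta_\la\Box v\|_\cZ\ls a_0T^\eta\la^{-n};
\end{equation}

{\bf ii)} the bounds \eqref{i} imply $\|u\|_{\cY^*}\ls\ve$.

\smallskip\noindent
For $\ve\ll\delta$, a continuity argument then gives the global solution and its pointwise decay. By \eqref{loc}, only $T\ge20$ needs attention in either step.

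\bigskip\noindent{\bf Proof of i):} We treat $u$ first and then $z$. Let $a=\|v\|_{\cX^n}$, which is finite, and let $b=\delta a+a_0$. For $\la\ge2$, the finitely many kernels $k$ used below have vanishing moments up to order $N+1$. We claim that
\begin{equation}\label{src}
\|\Box_h(k_\la*v)\|_\cZ+\la^{-1}\|k_\la*\Box v\|_\cZ\ls T^\eta\la^{-n}b.
\end{equation}
Indeed, $\Box_h(k_\la*v)$ equals
$$k_\la*\Box_hv-\la^{-1}\int_0^1\!\!\int(Y^dk)_\la(Y)\,C\bigl(\p_d\p u(\cdot-sY),\p^2v(\cdot-Y)\bigr)dY\,ds.$$
We apply \eqref{prod2} to this commutator, to $C(\p u,\p^2v)$, and to each term of $\Box_hv$, which is $B(\p u,\p u)$ or the right side of \eqref{z}. Here $\|u_g\|_{\cY^*}\ls\delta+\ve$. For the last line of \eqref{z} we also use $\|u_g\|_{\cX^N}\ls\ve$, which follows from \eqref{prod1} and the case $v=u$. This proves \eqref{src}.

Summing \eqref{lin1} over dyadic time intervals, and using \eqref{loc}, \eqref{prod1} and \eqref{src}, we get
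\begin{equation}\label{en}
\|\p k_\la*v(t)\|_{L^2}^2\ls T^{2\eta}\la^{-2n}(a_0^2+ab),\qquad t\in\cJ_T.
\end{equation}

To estimate the tube norms, fix one of the speeds $c$. Let $q(\p)$ be the product of the operators $\p_t^2-c'^2\Delta$ over the other distinct speeds $c'$, and let $2p$ be its order. Modulo $\p_t^2-c^2\Delta$, both $\p_t^{2p}$ and $\Delta^p$ are constant multiples of $q(\p)$. So by \eqref{k0},
$$k^0=q(\p)k'+(\p_t^2-c^2\Delta)k''$$
for kernels $k',k''$ with the required vanishing moments. For $\la\ge2$ put $\tilde v=(q(\p)k')_\la*v$.

If $c_K\ne c$, then $\tilde v^K$ has the form $\la^{-2}k_\la*\Box v^K$. If $c_I=c$, then $\Delta_\la v^I-\tilde v^I=\la^{-2}k''_\la*\Box v^I$. By \eqref{src}, the gradients of these functions are $O(T^\eta\la^{-n}b)$ in $L^2_{t,x}$, and hence also on every tube. Applying \eqref{lin2} to $\tilde v$, and using \eqref{en}, we conclude that
$$\|\Delta_\la v\|_\cX^2\ls T^{2\eta}\la^{-2n}(a_0^2+ab+b^2).$$
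For $\la=1$ the same bound follows by applying \eqref{lin2} with $h=0$ to each component of $\Delta_1v$. Thus $a^2\ls a_0^2+ab+b^2$, and so $a\ls a_0$ if $\delta$ is small. Together with \eqref{src}, this is \eqref{i}.

\bigskip\noindent{\bf Proof of ii):} Let $P_\la$, $\la\in2^{\mathbb Z}$, be radial Littlewood--Paley operators in $x$. For dyadic $R\ge1$, with $A_{1/2}=0$, put
$$w_{\la,R}=P_\la(A_R-A_{R/2})u,\qquad u_{\la,R}=(A_R+A_{R/2})w_{\la,R},\qquad\Lambda=R\max(\la,\la^{-1}).$$
Then $\p u=\sum\p u_{\la,R}$. We have $\|P_\la\tilde\Delta_{\la'}\|\ls\min(1,\la'/\la)^{N+1}$ on $\cX$ and $\cZ$. For $R\ge2$, the function $(A_R-A_{R/2})u$ is a difference of averages of $u_g-u$ with $|g-1|\le2/R$. So \eqref{i} gives, for $t\in\cJ_T$,
\begin{gather}
\|\p w_{\la,R}\|_{L^2}+\jb\la^{-1}\|\Box w_{\la,R}\|_\cZ\ls\ve T^\eta e_{\la,R},\label{w}\\
\|\p u\|_{H^{N-1}}+\|\p^2u\|_{L^2}+\|\p u\|_0+|g-1|^{-\mu}\|\p(u_g-u)\|_{L^2}\ls\ve T^\eta.\label{u}
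\end{gather}
The growth in these bounds has to be removed. This takes five steps.

\medskip\noindent\emph{Step 1: Pointwise decay.} By \eqref{sob} and Bernstein's inequality,
\begin{equation}\label{pt0}
|\nabla^i\p u_{\la,R}|\ls\la^{i+1/2}\min(\la,R/r)\|\p w_{\la,R}\|_{L^2}.
\end{equation}
Since $\min(\la,R/r)\ls\jb\la(R/\jb r)^{1/2+\sigma}$, it follows from \eqref{e} and \eqref{w} that
\begin{equation}\label{pt1}
|\nabla^i\p u|\ls\ve T^\eta\jb r^{-1/2-\sigma},\qquad i\le3.
\end{equation}
Next compare $\p u(t,x)$ with $(\p u)(st,sx)$, and average over $1-\tau\le s\le1$, where $\tau=\frac12T^{-1/8}$. By \eqref{u},
$$\|\p u(t)\|_{L^2(r\le T^{1/2})}^2\ls\ve^2T^{2\eta}\Bigl(\tau^{2\mu}+\frac{\omega(T^{1/2})}{\tau T}\Bigr)\ls\ve^2T^{2\eta-1/8}.$$
Interpolation with the $H^8$ bound on unit balls gives $|\nabla^i\p u|\ls\ve T^{\eta-1/40}$ for $r\le\frac12T^{1/2}$ and $i\le3$. Combining this with \eqref{pt1}, and using the equation for the time derivatives, we obtain
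\begin{equation}\label{pt}
|\p^ju|\ls\ve T^{-\gamma}\jb r^{-1/2},\quad1\le j\le4,\qquad\|\Box u\|_{L^2}\ls\ve T^{\eta-\gamma}.
\end{equation}
This takes care of the pointwise part of $\|u\|_\cY$.

\medskip\noindent\emph{Step 2: Concentration near the cones.} Write $\bar\p=\bar\p_{x/r}$ and $c_0=\frac18\min c_I$. We claim that if $w$ is $\nabla^iw^I_{\la,R}$ or $\nabla^iu^I_{\la,R}$, with $i\le5$, then
\begin{equation}\label{cone}
\Bigl\|\frac{c_It-r}{t+r}\p w\Bigr\|_{L^2}+\|\bar\p w\|_{L^2(r\ge c_0T)}\ls\ve\Lambda^CT^{-\gamma/2}.
\end{equation}
Let $\Gamma=(\p,\Omega,S)$, where $\Omega=x\wedge\nabla$ and $S=t\p_t+r\p_r$. For a scalar function and $c=c_I$, one has the pointwise bounds (see \cite{KS} and \cite[Section 3]{S})
\begin{align*}
|ct-r|\bigl(|\p\p_tv|+|\Delta v|\bigr)&\ls\sum_{|\alpha|\le1}|\p\Gamma^\alpha v|+(t+r)|\Box v|,\\
|\bar\p w|&\ls r^{-1}(|Sw|+|\Omega w|)+\frac{|ct-r|}{t+r}|\p w|.
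\end{align*}
Let $\bar u$ be the average of $s^{-1}(A_{1/\tau}u)(st,sx)$ over $1-\tau\le s\le1$, where now $\tau=\frac12T^{-1/2}$. The fields $\Omega$ and $S$ can be integrated by parts in this average. So by \eqref{u} and \eqref{pt},
$$\|\p(u-\bar u)\|_{L^2}\ls\ve T^{\eta-1/4},\quad\sum_{|\alpha|\le1}\|\p\Gamma^\alpha\bar u\|_{L^2}\ls\ve T^{\eta+1/2},\quad\|\Box\bar u\|_{L^2}\ls\ve T^{\eta-\gamma}.$$
For $w=\nabla^iP_\la\bar u^I$, apply the first pointwise bound to $v_k=\Delta^{-1}\p_kw$. Note that $\p_kw=\Delta v_k$ and $\p_tw=\sum_k\p_k\p_tv_k$, and that the multipliers and their commutators with $\Gamma$ cost only powers of $\la^{\pm1}$. With the second pointwise bound, this gives \eqref{cone} for this $w$. The claim follows on adding $\nabla^iP_\la(u^I-\bar u^I)$ and averaging over rotations.

\medskip\noindent\emph{Step 3: Approximation by free waves.} Fix $I$, and let $\chi_I=\chi(r/(c_It))$. Here $\chi\in C_0^\infty(\frac12,2)$ equals one near $1$ and vanishes near every $c_J/c_I\ne1$. In this step, $L^4$ norms are over the support of $\chi_I(t,\cdot)$. Interpolating \eqref{w} with \eqref{pt0},
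$$\|\nabla^i\p u_{\la,R}\|_{L^4}\ls\jb\la\la^{1/4}(R/T)^{1/2}\ve T^\eta e_{\la,R}\ls\ve T^{\eta-1/2}\Lambda^{-\sigma},\qquad i\le1.$$
So $U=|\p u|+|\nabla\p u|$ has $\|U\|_{L^4}\ls\ve T^{\eta-1/2}$.

Let $\mathcal G(u)$ be the list of the functions $\bar\p\nabla^iu^J$ with $c_J=c_I$ and $\p\nabla^iu^J$ with $c_J\ne c_I$, where $i\le1$. Interpolating \eqref{cone} with \eqref{pt0} gives the second bound
$$\|\mathcal G(u_{\la,R})\|_{L^4}\ls\ve\Lambda^CT^{\eta-1/2-\gamma/4}.$$
Summing the smaller of the two bounds, we find that $\|\mathcal G(u)\|_{L^4}\ls\ve T^{\eta-1/2-2\gamma_1}$, for some $0<\gamma_1\le\gamma/2$ that does not depend on $\eta$.

Use the equation to eliminate $\p_t^2u$ from the nonlinearity. Then \eqref{null} and \eqref{frame} give $|\Box u^I|\ls U|\mathcal G(u)|+U^3$. Also $U\ls\ve T^{-1/2}$ on the support of $\chi_I$. Thus, if $2\eta\le\gamma_1$,
$$\|\chi_I\Box u^I\|_{L^2}\ls\ve T^{-1-\gamma_1}.$$
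The operator $[\chi_I,P_\la]$ has norm $O((\la T)^{-1})$ on $L^2$, and $\p\chi_I$ is supported away from the cone $r=c_It$. So \eqref{pt} and \eqref{cone} yield
$$T\|\Box(\chi_Iw^I_{\la,R})\|_{L^2}+\|\p((1-\chi_I)w^I_{\la,R})\|_{L^2}\ls\ve\Lambda^CT^{-\gamma_1}.$$
Let $\phi_{\la,R}$ be the free wave with the same Cauchy data as $w_{\la,R}$ at time $T$. By the energy inequality,
\begin{equation}\label{app}
\|\p(w_{\la,R}-\phi_{\la,R})(t)\|_{L^2}\ls\ve\Lambda^CT^{-\gamma_1},\qquad t\in\cJ_T.
\end{equation}

\medskip\noindent\emph{Step 4: Uniform bounds.} Use \eqref{w} up to the time $T_0=\Lambda^{(C+N)/\gamma_1}$. After that, sum \eqref{app} over dyadic $T$, using conservation of energy for $\phi_{\la,R}$. Since $e_{\la,R}\gtrsim\Lambda^{-N}$, we get for all $t$, with a new $C$,
\begin{equation}\label{unif}
\|\p w_{\la,R}(t)\|_{L^2}\ls\ve\Lambda^{C\eta}e_{\la,R}.
\end{equation}
We also have $e_{\la,R}\le\jb\la^{1/2-N}R^{-\mu/(2N)}$. So for small $\eta$, summing \eqref{unif} gives the bound for $\|\nabla\p u\|_{H^{N-2}}$ stated in the theorem.

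\medskip\noindent\emph{Step 5: The trilinear part of the norm.} Fix $1\le j\le4$ and a component of speed $c$, whose index we drop. Let $\|V\|_{c,j},\|W\|_0\le1$. By \eqref{kss},
\begin{equation}\label{crude}
\iint\jb r^{-1}|V||W|\ls T^\eta.
\end{equation}
Let $D^ju$ be obtained from $\p^ju$ by replacing $\p_t^2$ with $c^2\Delta$ until at most one time derivative remains. By \eqref{pt}, $|\p^ju-D^ju|\ls\ve^2T^{-2\gamma}\jb r^{-1}$. It therefore suffices to show that the quantities
$$\mathcal I_{\la,R}=\iint|V\cdot D^ju_{\la,R}||W|$$
have sum $O(\ve)$. If $f(t)=e^{ict|D|}(\p_t-ic|D|)w_{\la,R}$, then $f'=e^{ict|D|}\Box w_{\la,R}$ and
$$D^ju_{\la,R}=c^{-1}\operatorname{Re}\bigl[(-i|D|)^{j-1}\nu_{\hat D}^je^{-ict|D|}(A_R+A_{R/2})f(t)\bigr].$$
Let $\kappa>0$ be a small exponent.

Consider first $\Lambda>T^\kappa$. Extend $f'$ by zero to $[T,2T]$ and expand it in a Fourier series $\sum_nf_ne^{2\pi int/T}$. Pairing $f_n$ with an $L^2$ function amounts to pairing $T^{-1}\Box w_{\la,R}$ with a unimodular multiple of the time derivative of a free wave. So \eqref{free} and Plancherel's theorem give
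$$\|f_n\|_{L^2}\ls T^{-1}\|\Box w_{\la,R}\|_\cZ,\qquad\sum_n\|f_n\|_{L^2}^2\le T^{-1}\|\Box w_{\la,R}\|_\cZ^2.$$
Integrating the series, $f(t)=f(T)+\sum_nm_n(t)T\jb n^{-1}f_n$, with scalars $|m_n|\ls1$. Using the first bound for $|n|\le T$ and the second for $|n|>T$, we get
$$\sum_nT\jb n^{-1}\|f_n\|_{L^2}\ls\log(2T)\|\Box w_{\la,R}\|_\cZ.$$
Proposition \ref{bil} with $\rho_0=0$, together with \eqref{w} and \eqref{e}, now gives
$$\mathcal I_{\la,R}\ls\ve T^{3\eta}\la^{1/2}\jb\la^4(\jb\la R)^{1/2+\eta}e_{\la,R}\ls\ve T^{3\eta}\Lambda^{-2\sigma}.$$
The sum over $\Lambda>T^\kappa$ is $O(\ve T^{3\eta-\kappa\sigma})$.

Now let $\Lambda\le T^\kappa$. In the region $r\ge c_0T$, replace $w_{\la,R}$ by $\phi_{\la,R}$. Proposition \ref{bil} with $\rho_0=c_0T$ loses no power of $T$. By \eqref{unif}, this main term contributes $O(\ve\Lambda^{C\eta-2\sigma})$, which is summable for small $\eta$.

There remain the error made in this replacement and the part of $D^ju_{\la,R}$ where $r\le c_0T$. Both are $O(\ve\Lambda^CT^{-\gamma_1}\jb r^{-1})$. For the first, this follows from \eqref{app} and \eqref{sob}. For the second, it follows from \eqref{cone} and \eqref{sob}, after cutting off to $r\le2c_0T$. By \eqref{crude}, their total contribution is $O(\ve T^{C\kappa+\eta-\gamma_1})$.

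Choose $\kappa$ so that $C\kappa\le\gamma_1/2$. Then choose $\eta\le\kappa\sigma/3$ small enough for the earlier requirements. This proves ii), and with it Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}

The unknowns are three real functions $u^0,u^1,u^2$ and two complex functions $v,w$. With $a=\p_tu^0$ and $b=(\p_tu^1,\p_tu^2,0)$, the system is
\begin{equation}\label{ex}
\begin{aligned}
\p_t^2u^j-\Delta u^j&=0,\qquad j=0,1,2,\\
\p_t^2v-2\Delta v&=a\Delta v+b\cdot\nabla v,\\
\p_t^2w-2\Delta w&=(\p_tw)^2-2\nabla w\cdot\nabla w+b\cdot\nabla v.
\end{aligned}
\end{equation}
Its real and imaginary parts form a symmetric system \eqref{sys} with $D=7$. Every product either couples different speeds or is a null form, so the null condition of \cite{S} holds.

Fix $N\ge2$ and a small $\ve$. We shall choose, in this order, a large number $A$, a function $\chi$ on the sphere and a large time $T$. In this section $C$ denotes absolute constants. Implicit constants may depend on $N$, $A$ and $\chi$, but not on $T$.

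\medskip\noindent\emph{Step 1: The slow waves.} Fix $G_0,G_1\in C_0^\infty(\R)$, with vanishing moments of orders $0,\dots,3$, such that $G_0(q)=4q$ for $|q|\le1$ and $|G_1|\le G_1(0)=1$. Let $e(\theta)=2^{-1/2}(\theta_1-\theta_2,\theta_1+\theta_2,0)$, so that $|e|\le1$. Let $\chi\in C^\infty(S^2)$ satisfy $0\le\chi\le1$ and equal one near the equator. Define free waves by
\begin{align*}
u^0&=-\frac1{2\pi}\int_{S^2}G_0(\theta\cdot x-t)\chi(\theta)\,d\theta,\\
(u^1,u^2,0)&=\frac{2\sqrt2A}{2\pi}\int_{S^2}G_1(\theta\cdot x-t)\chi(\theta)e(\theta)\,d\theta.
\end{align*}
The Fourier transform of $\p^\beta u^j(0,\cdot)$ is a sum of terms $m(|\xi|)(p\chi)(\pm\xi/|\xi|)$. Here $p$ is a polynomial, and $m$ is smooth, rapidly decreasing and $O(|\xi|^2)$ at the origin. The map from $\chi$ to such a term is bounded from $H^s(S^2)$ to $H^s(\R^3)$ for $s=0,1$, and hence for $s=\frac12$. Thus
$$\|\jb x^{1/2}\p^\beta u^j(0,\cdot)\|_{L^2}\le C_{A,\beta}\|\chi\|_{H^{1/2}(S^2)}.$$
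The last norm can be made as small as we please. Indeed, if $\chi_0\in C_0^\infty(\R)$ takes values in $[0,1]$ and equals one near $0$, then $\chi=n^{-1}\sum_{k=1}^n\chi_0(2^k\theta_3)$ has norm $O(n^{-1/2})$, by almost orthogonality. Given $A$, we fix $\chi$ so that the data of the $u^j$ have total norm less than $\ve/2$. In particular, $a$ is uniformly small.

We need the behavior of $a$ and $b$ for $t\ge T_0$, where $T_0=T_0(A,\chi)$ is large. Both vanish for $r<t-C$, and the integrands are supported on sets of measure at most $C/r$. Hence
\begin{equation}\label{ab}
|a|+|\p a|\le C/t,\qquad|\p^\beta a|+|\p^\beta b|\ls1/t.
\end{equation}
Averaging over the circles $\theta\cdot x=\text{const}$ and integrating by parts once gives
\begin{equation}\label{b}
b=-2\sqrt2A\,r^{-1}G_1(r-t)(\chi e)(x/r)+O(t^{-2}).
\end{equation}
If $|r-t|\le1$ and $|x_3|\le1$, then only $\theta$ within $O(t^{-1/2})$ of $x/r$ contribute to $a$, and there $\chi=1$. So in this region we have exactly
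\begin{equation}\label{a}
a=4(r-t)/r.
\end{equation}

Let $\mathcal L=\p_t^2-(2+a)\Delta-b\cdot\nabla$ and $E=\int|\p_tv|^2+(2+a)|\nabla v|^2\,dx$. By \eqref{b}, $|b|(2+a)^{-1/2}\le2A/t+O(t^{-2})$. Therefore
\begin{equation}\label{gr}
\frac d{dt}E^{1/2}\le\Bigl(\frac{A+C}t+O(t^{-2})\Bigr)E^{1/2}+\|\mathcal Lv\|_{L^2}.
\end{equation}
When we commute with $\nabla^\beta$, $|\beta|\le2$, the only new terms of top order have the coefficient $\nabla a$. By \eqref{ab} and induction on $|\beta|$, solutions of $\mathcal Lv=0$ thus satisfy
\begin{equation}\label{gr2}
\|\p v(t)\|_{H^2}\ls t^{A+C}\|\p v(T_0)\|_{H^2}.
\end{equation}

\medskip\noindent\emph{Step 2: A trapped beam.} Let $H=(2+4(r-t)/r)^{1/2}|\xi|$, and consider the spiral
$$x(t)=t(\cos\log t,\sin\log t,0),\qquad\xi(t)=\dot x(t)/t,\qquad t\ge1.$$
Here $|\dot x|=\sqrt2$, $H_\xi=\dot x$ and $H_x=2x/t^3=-\dot\xi$. So this is a bicharacteristic of $H$. By \eqref{a}, it is a ray for $\mathcal L$ when $t\ge T_0$, although it never leaves the slow cone $r=t$. Its direction is $\xi/|\xi|=e(x/r)$.

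We construct a Gaussian beam on this ray as in \cite{Ra}, keeping track of the dependence on $t$. Let the matrices $Y,Z$ solve
$$\dot Y=H_{\xi x}Y+H_{\xi\xi}Z,\qquad\dot Z=-H_{xx}Y-H_{x\xi}Z,\qquad(Y,Z)(1)=(1,i).$$
By homogeneity, the system for $(Y,t^2Z)$ has coefficients bounded by $C/t$. Hence $|Y|+|Z|\le Ct^C$. The conserved identity $Y^*Z-Z^*Y=2i$ gives $|Y^{-1}|\le|Z|$. So the symmetric matrix $Q=ZY^{-1}$ satisfies
$$|Q|\le Ct^C,\qquad\operatorname{Im}Q=(YY^*)^{-1}\ge C^{-1}t^{-C}.$$
Put $y=x-x(t)$ and $\phi=\xi(t)\cdot y+\frac12y\cdot Q(t)y$. Then $\phi_t+H(t,x,\nabla\phi)$ vanishes to third order at $y=0$. Consequently, for $t\ge T_0$ and $|y|\le1$,
$$\phi_t^2-(2+a)\nabla\phi\cdot\nabla\phi=O(t^C|y|^3).$$

Let $\alpha(t)$, with $\alpha(T_0)=1$, solve the transport equation $2\phi_t\dot\alpha+(\mathcal L\phi)\alpha=0$ on the ray. There $\phi_t=-\sqrt2|\xi|$. Differentiating the eikonal equation gives, up to an error of size at most $C/t$,
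$$\frac{\phi_{tt}-2\Delta\phi}{2\phi_t}=\frac12\operatorname{tr}(H_{\xi\xi}Q)=\frac12\frac d{dt}\log\det Y.$$
By \eqref{b}, $b\cdot\xi/(2\phi_t)=A/t+O(t^{-2})$. It follows that
$$t^{A-C}\ls|\alpha(t)|\ls t^{A+C}.$$

With a cutoff $\chi_1\in C_0^\infty(\{|y|<1\})$ equal to one near $0$, set
$$v_0=\la^{-1/4}\alpha(t)\chi_1(y)e^{i\la\phi},\qquad\la=T^K.$$
The eikonal and transport equations give
$$|\mathcal Lv_0|\ls\la^{-1/4}t^{A+C}(\la^2|y|^3+\la|y|+1)e^{-\la\operatorname{Im}\phi},$$
so that $\|\mathcal Lv_0\|_{L^2}\ls\la^{-1/2}t^{A+C}$. Let $v_1$ solve $\mathcal Lv_1=0$ for all $t\ge0$, with the same Cauchy data as $v_0$ at $t=T_0$. By \eqref{gr},
\begin{equation}\label{err}
\|\p(v_1-v_0)(t)\|_{L^2}\ls\la^{-1/2}t^{A+C},\qquad T_0\le t\le T.
\end{equation}
On the other hand, $|b\cdot\xi|\gtrsim t^{-2}$ on the ray. So if $K$ is a large enough absolute constant, then $\|b\cdot\nabla v_0\|_{L^2}\gtrsim T^{A-C}$ for $T-1\le t\le T$. We fix such a $K$, also so large that the error \eqref{err} is negligible in comparison. From now on $C$ may depend on $K$.

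Let $F=b\cdot\nabla v_1$, and let $U$ solve $\p_t^2U-2\Delta U=F$ with zero data at $t=0$. Then
\begin{equation}\label{FU}
\sup_{0\le t\le T}|F|\ls T^{A+C},\qquad\sup_{0\le t\le T}|U|\gtrsim T^{A-C}.
\end{equation}
The first bound follows from \eqref{gr2}. For the second, let $\Psi=\chi_2(t-T)\overline{b\cdot\nabla v_0}$, where $\chi_2\in C_0^\infty(-1,0)$ is nonnegative and not identically zero. Then
$$T^{2A-C}\ls\Bigl|\iint F\Psi\Bigr|=\Bigl|\iint U(\p_t^2-2\Delta)\Psi\Bigr|\ls\la^2T^{A+C}\sup_{t\le T}|U|.$$
Finally, $T_0$ does not depend on $T$. So the data of $v_1$ at $t=0$ are smooth and supported in a fixed ball, and
\begin{equation}\label{vdata}
\|\jb x^{1/2}\p v_1(0,\cdot)\|_{H^N}\ls\la^N=T^{KN}.
\end{equation}

\medskip\noindent\emph{Step 3: Blow-up.} Since $v_1$ has compact support in $[0,T]\times\R^3$, we can cut off the data of the $u^j$ outside a large ball without changing $v_1$ or $F$ for $t\le T$. The bound on their norm persists if the ball is large enough. Give $w$ zero data, and give $v$ the data of $\zeta v_1$, where $\zeta\in\mathbb C$ and $|\zeta|\le\zeta_0=T^{-KN-1}$. By \eqref{vdata}, for large $T$ these are $C_0^\infty$ data of norm less than $\ve$.

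Suppose that \eqref{ex} has a $C^2$ solution on $[0,T]\times\R^3$ for each such $\zeta$. By uniqueness for linear equations, $v=\zeta v_1$. Nirenberg's substitution $W=e^{-w}$ turns the last equation into
$$\p_t^2W-2\Delta W=-\zeta FW,\qquad W(0,\cdot)=1,\quad\p_tW(0,\cdot)=0.$$
This linear problem has a unique solution, given by the usual iteration series. The solution is entire in $\zeta$, and $\p_\zeta W|_{\zeta=0}=-U$. Since the fundamental solution is positive, the series also gives
$$|W|\le\cosh\bigl(T(|\zeta|\sup|F|)^{1/2}\bigr).$$

Fix $(t,x)$. As $W=e^{-w}$ does not vanish for $|\zeta|\le\zeta_0$, it has a holomorphic logarithm on this disc. The logarithm is zero at the center, and its real part is at most $T(\zeta_0\sup|F|)^{1/2}$. Carath\'eodory's inequality therefore gives
$$\zeta_0|U(t,x)|\le2T(\zeta_0\sup|F|)^{1/2}.$$
By \eqref{FU}, this means that $T^{A-C}\ls T^{(KN+A)/2+C}$. If $A$ was chosen larger than $KN+4C$, this is false for large $T$. So for some $\zeta$ there is no $C^2$ solution on $[0,T]\times\R^3$, which proves Theorem \ref{thm2}. \qed

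\end{document}
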